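\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BS}{\mathbb S}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sfp}{\mathsf p}
\newcommand{\Ca}{\mathsf C_a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\sdn}{\sigma_d^\circ}
\newcommand{\hD}{\widehat\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{\,\mathrm d}
\newcommand{\I}{\mathbf 1}
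\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Optimal deviation inequalities in spherical space]{Optimal deviation inequalities for Kendall's problem in spherical space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hug and Reichenbacher showed that the Crofton cell of an isotropic Poisson hypersphere tessellation of $\BS^d$, given that its volume is at least $a$, is close to a spherical cap when the intensity $\gamma_s$ is high. They bound the probability of an $L^2$-deviation $\eps$ by $c^*(a,\eps,d)\exp(-\beta^*\eps^{2(d+1)}\gamma_s)$. We determine the optimal form of this inequality. The correct power of $\eps$ is $2$ in every dimension. We find the asymptotically exact constant in the exponent and the optimal order of the logarithm of the prefactor, and we prove a matching lower bound. The estimates hold down to the scale of the typical deviation, which we also identify, and they are uniform in $a$, from small caps to hemispheres. As a consequence, we obtain the best local stability constant in the spherical Urysohn inequality.
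\end{abstract}
\maketitle

\section{Introduction}

Kendall's conjecture predicts that a cell of large area in a stationary and isotropic Poisson line tessellation is nearly circular. It was confirmed by Kovalenko \cite{Kov}, and extended to higher dimensions and general size functionals by Hug, Reitzner and Schneider \cite{HRS} and by Hug and Schneider \cite{HS07}; see \cite[Chap.~12]{HS24}. These results take the form of deviation inequalities, whose exponents come from stability estimates for geometric inequalities. Finer information is available under other conditions, such as a large inradius \cite{CS} or a large number of facets \cite{BCR,HC}, and for droplets of the planar Widom--Rowlinson model \cite{HJKP}.

The spherical version of the problem was formulated and solved by Hug and Reichenbacher \cite{HR}. Recent work on hypersphere tessellations includes \cite{GKT,HT}, but we know of no improvement of the deviation inequality of \cite{HR}. The purpose of this paper is to find its optimal form.

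We need some notation, which largely follows \cite{HR}. Let $d\ge2$, let $\sigma_d$ be spherical Lebesgue measure on $\BS^d$, and put $\omega_{d+1}=\sigma_d(\BS^d)$ and $\sdn=\sigma_d/\omega_{d+1}$. Let $X$ be a Poisson process on $\BS^d$ with intensity measure $\gamma_s\sdn$, where $\gamma_s>0$. The hyperspheres $\BS^d\cap x^\perp$, $x\in X$, tessellate $\BS^d$. The \emph{Crofton cell} $Z_0$ is the cell containing a fixed point $\sfp$. The \emph{hitting functional} is
\[
\Phi(K)=2U_1(K)=\sdn(\{x\in\BS^d:x^\perp\cap K\ne\emptyset\}).
\]
For $0<a<\omega_{d+1}/2$, let $\Ca$ be a cap of volume $a$, let $\alpha\in(0,\pi/2)$ be its radius, and write
\[
\BP_a=\BP(\,\cdot\mid\sigma_d(Z_0)\ge a).
\]
The spherical Urysohn inequality of Gao, Hug and Schneider \cite{GHS} states that $\Phi(K)\ge\Phi(\Ca)$ for spherically convex bodies $K$ of volume $a$, with equality only for caps.

A convex body is \emph{proper} if it lies in an open hemisphere. For a proper body $K$ with interior points there is a unique point $\fc(K)$ such that $K$ lies in the open hemisphere centred at $\fc(K)$ and the radial projection of $K$ to the tangent plane at $\fc(K)$ has centroid $\fc(K)$. Let $\alpha_K$ be the spherical radial function of $K$ about $\fc(K)$, and let $D(x)=\int_0^x\sin^{d-1}t\dint t$. The deviation $\Delta_2(K)$ is the standard deviation of $D(\alpha_K(u))$ for a uniform random direction $u$. In \cite{HR} it is extended to a rotation invariant functional $\Delta_2^*$ on cells that need not be proper; the choice of the extension is irrelevant here. Theorem A of \cite{HR} improves the Urysohn inequality by a multiple of $\Delta_2(K)^2$, and Theorem B of \cite{HR} states that
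\begin{equation}\label{eq:HR}
\BP_a(\Delta_2^*(Z_0)\ge\eps)\le c^*(a,\eps,d)\exp\big(-\beta^*(a,d)\,\eps^{2(d+1)}\gamma_s\big),\qquad \eps\in(0,1].
\end{equation}

It turns out that all dependence on $a$ is absorbed by the quantities
\[
\hD(K)=\frac{\Delta_2^*(K)}{\sin^d\alpha\,\cos\alpha},\qquad
\nu_a=\frac{2\omega_d}{\omega_{d+1}}\sin\alpha\,\cos^d\alpha,\qquad \lambda=\nu_a\gamma_s .
\]
Note that $\hD\ge\Delta_2^*$. Throughout, $b_d=(d+1)/2$. We begin with the geometric result.

\medskip
\noindent\textbf{Theorem A.} {\em There is a constant $\beta>0$, depending only on $d$, such that every proper convex body $K\subset\BS^d$ of volume $a>0$ satisfies
\[
\Phi(K)\ge\Phi(\Ca)+\beta\,\nu_a\min\{\hD(K),1\}^2 .
\]
For $\kappa\in(0,1)$ there is $\eps_0=\eps_0(d,\kappa)>0$ such that $\beta=(1-\kappa)b_d$ is admissible whenever $\hD(K)\le\eps_0$. There is no $a$ for which $b_d$ can be replaced by a larger number.}
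\medskip

As $\alpha\to\pi/2$, the coefficient of $\Delta_2(K)^2$ thus has order $\cos^{d-2}\alpha$, compared with $\cos^{2d}\alpha$ in \cite{HR}. To state the main theorem, we define
\[
m(\eps)=\begin{cases}1,&d=2,\\ \ln(e/\eps),&d=3,\\ \eps^{-(d-3)/2},&d\ge4,\end{cases}
\qquad\qquad
\eps_*(\lambda)=\begin{cases}\lambda^{-1/2},&d=2,\\ (\ln\lambda/\lambda)^{1/2},&d=3,\\ \lambda^{-2/(d+1)},&d\ge4.\end{cases}
\]
For large $\lambda$, the numbers $\lambda\eps_*^2$ and $m(\eps_*)$ have the same order.

\medskip
\noindent\textbf{Theorem B.} {\em Let $0<a<\omega_{d+1}/2$ and $\gamma_s>0$.

{\rm(i)} There are constants $c,C>0$, depending only on $d$, such that
\[
\BP_a\big(\hD(Z_0)\ge\eps\big)\le\exp\big(C\,m(\eps)-c\,\lambda\eps^2\big),\qquad\eps\in(0,1].
\]

{\rm(ii)} For $\kappa\in(0,1)$ there are $\eps_0,C_0>0$, depending only on $d$ and $\kappa$, such that if $0<\eps\le\eps_0$ and $\lambda\eps^2\ge C_0m(\eps)$, then
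\[
\exp\Big(-(1+\kappa)\frac{d+1}2\,\lambda\eps^2\Big)\le\BP_a\big(\hD(Z_0)\ge\eps\big)\le\exp\Big(-(1-\kappa)\frac{d+1}2\,\lambda\eps^2\Big).
\]}

In particular, the power $2(d+1)$ in \eqref{eq:HR} can be replaced by $2$, and by nothing smaller. Part (ii) applies as soon as $\eps$ exceeds a large multiple of $\eps_*(\lambda)$. The next result shows that this range cannot be enlarged.

\medskip
\noindent\textbf{Theorem C.} {\em For $\kappa\in(0,1)$ there is $C_1=C_1(d,\kappa)$ such that, for all $a$ and $\gamma_s$ with $\lambda\ge C_1$,
\[
\BP_a\big(C_1^{-1}\eps_*(\lambda)\le\hD(Z_0)\le C_1\eps_*(\lambda)\big)\ge1-\kappa .
\]}

It also follows that the order of $m(\eps)$ in (i) is optimal (Remark \ref{rem:pref}). Thus a prefactor independent of $\eps$ exists if and only if $d=2$. Theorems B and C hold for the typical cell as well (Section \ref{sec:typ}). We do not determine how the constants depend on $d$, nor the limit law of $\hD(Z_0)/\eps_*$.

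The proof of \eqref{eq:HR} approximates the cell by a polytope with few vertices. Resolving a deficit $\eps^2$ in this way takes about $\eps^{-(d-1)}$ vertices, which is far more than $m(\eps)$. We therefore compare conditional probabilities directly. Moving each hypersphere by an amount $f(v)$ that depends on its direction $v$ changes probabilities by the factor $\exp(\lambda\int f)$. For a cell which is not round we find many shifts $f$ with $\int f<0$ that keep the volume above $a$. Shifts which truncate the cell at one level show that its boundary is not too rough. Once this is known, the volume can be expanded to second order under smooth shifts, and averaging over a Gaussian family of them gives the exact constant.

Several ingredients have a history. The quadratic form which produces $b_d$ is familiar from Fuglede's work \cite{Fug}; see \cite{ZZ} for quermassintegrals of nearly spherical sets in space forms. The expansion of the volume, and its combination with heat kernel smoothing, are inspired by the linearization of the Monge--Amp\`ere equation in random matching \cite{AST,GHO}. Truncation at a level goes back to De Giorgi, and Lemma \ref{lem:max} is a pointwise inequality in the spirit of \cite{Haj}. Gaussian averaging in place of a union bound is borrowed from PAC-Bayesian statistics \cite{AC}. The use of two opposite shifts follows Pfister \cite{Pf}.

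Section \ref{sec:coord} introduces coordinates and shifts. Sections \ref{sec:geo} and \ref{sec:approx} are deterministic, and Section \ref{sec:prob} contains the main estimates. The theorems are proved in Sections \ref{sec:AB} and \ref{sec:C}.

\section{Hypersphere tessellations and the Crofton cell}\label{sec:coord}

The letters $c,C$ denote positive constants which depend only on $d$, and the same convention applies to $O(\cdot)$ and $\asymp$. A parameter is \emph{small} if it lies below such a constant. We write $B_s(x,r)$ for geodesic balls and $K^*$ for the spherical polar of $K$. We recall from \cite{GHS} that $\Phi(K)=1-2\sdn(K^*)$. A segment of length $l<\pi$ has $\Phi=l/\pi$, so $\diam K\le\pi\Phi(K)$.

Identify $\sfp^\perp$ with $\R^d$, let $S$ be its unit sphere, and put $n=d-1$. Integrals over $S$, the norms $\|\cdot\|_p$ and the inner product $(\cdot,\cdot)$ refer to the uniform probability measure. We write $\nabla$ for the gradient on $S$ and $M$ for the centred Hardy--Littlewood maximal operator on $S$, which is bounded on $L^2$. The operator
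\[
\cL=-\dv\nabla-n
\]
has the eigenvalue $(l-1)(l+n)$ on spherical harmonics of degree $l$. For $l=2$ this is $d+1=2b_d$. Let $\Pi$ be the orthogonal projection onto the harmonics of degree at least $2$.

\subsection{Normalized coordinates}
For a convex body $K$ in the open hemisphere centred at $\sfp$, put
\[
\widehat K=\{y\in\R^d:\sfp+y\tan\alpha\in\pos K\}.
\]
If $\sfp$ is an interior point of $K$, let $\phi_K$ and $u_K$ be the logarithms of the radial function and of the support function of $\widehat K$. Both vanish for $K=B_s(\sfp,\alpha)$. For $\eta\le1/2$ and $r>0$ we define
\[
\cK(\eta)=\{K:\|\phi_K\|_\infty\le\eta\},\qquad \cN(r)=\{K\in\cK(1/2):\|\phi_K\|_2\le r\}.
\]
Let $\psi(x,v)=-\ln\langle x,v\rangle$ for $x,v\in S$, with the value $\infty$ if $\langle x,v\rangle\le0$. Then $\psi(x,v)\ge|x-v|^2/2$, and $\psi(x,v)\le|x-v|^2$ if $|x-v|\le1$. Moreover, $\phi_K\le u_K$ and
\begin{equation}\label{eq:min}
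\phi_K(x)=\min_{v\in S}\,\big(u_K(v)+\psi(x,v)\big).
\end{equation}
If $\phi_K$ is differentiable at $x$ and $v$ is a minimizer, then
\begin{equation}\label{eq:grad}
v-\langle x,v\rangle x=-\langle x,v\rangle\nabla\phi_K(x).
\end{equation}
For $K\in\cK(\eta)$ we have $|u_K|\le\eta$, so $\psi(x,v)\le2\eta$ at a minimizer. This gives the first of the estimates
\begin{equation}\label{eq:lip}
\Lip\phi_K\le C\|\phi_K\|_\infty^{1/2},\qquad \|\phi_K\|_\infty\le C\|\phi_K\|_2^{4/(d+3)},\qquad K\in\cK(1/2).
\end{equation}
The second follows because $|\phi_K|\ge\|\phi_K\|_\infty/2$ on a cap of radius $c\|\phi_K\|_\infty^{1/2}$.

Define $G,H:\R\to\R$ by $G(0)=H(0)=0$ and
\[
H'(t)=e^t\,(\cos^2\alpha+e^{2t}\sin^2\alpha)^{-(d+1)/2},\qquad G'(t)=e^{nt}H'(t).
\]
Then $G'(0)=H'(0)=1$, and on $[-1,1]$ the derivatives of $G$ and $H$ of each order are bounded uniformly in $\alpha$. This is the reason for the uniformity of our results. The substitution $\tan\beta=e^t\tan\alpha$ gives $D(\beta)=D(\alpha)+\sin^d\alpha\cos\alpha\,G(t)$. Hence
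\begin{equation}\label{eq:V}
V(K):=\int G(\phi_K)=\frac{\sigma_d(K)-a}{\omega_d\sin^d\alpha\cos\alpha},\qquad
\hD(K)^2=\|G(\phi_K)\|_2^2-V(K)^2\quad\text{if }\fc(K)=\sfp .
\end{equation}

A hypersphere at distance $\beta\in(0,\pi/2)$ from $\sfp$, with nearest point in direction $v\in S$, corresponds to the hyperplane $\{\langle\cdot,v\rangle=e^t\}$. The invariant probability measure on hyperspheres is
\[
\frac{2\omega_d}{\omega_{d+1}}\cos^{d-1}\beta\dint\beta\dint v=\nu_aH'(t)\dint t\dint v .
\]
Thus the hypersphere process becomes a Poisson process $\Xi$ on $S\times\R$ with intensity measure $\lambda H'(t)\dint t\dint v$, and
\begin{equation}\label{eq:Phi}
\Phi(K)-\Phi(\Ca)=\nu_a\int H(u_K).
\end{equation}

\subsection{Shifts}
Fix a small $t_*>0$ such that $1/2\le H'\le2$ on $[-t_*,t_*]$, and let $W=\{(v,t):|H(t)|\le t_*/4\}$. For a Borel function $f$ on $S$ with $|f|\le t_*/4$ and for $(v,t)\in W$, put
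\[
t^f=H^{-1}\big(H(t)+f(v)\big).
\]
Then $|t^f-t|\le2|f(v)|$.

Let $\eta$ be small, $K\in\cK(\eta)$ and $\|f\|_\infty\le\eta$. A compact set $E\subset W$ \emph{represents} $K$ if
\[
\phi_K(x)=\min_{(v,t)\in E}\big(t+\psi(x,v)\big)\quad\text{for all }x\in S.
\]
In this case $t\ge u_K(v)$ for $(v,t)\in E$. We define the body $K_E^f$ as the intersection of the shifted half-spaces, that is, by
\[
\phi_{K_E^f}(x)=\inf_{(v,t)\in E}\big(t^f+\psi(x,v)\big).
\]
If $E$ is the graph of $u_K$, we write $K^f$. The following properties are immediate:
\begin{equation}\label{eq:incl}
\|\phi_{K_E^f}-\phi_K\|_\infty\le2\|f\|_\infty,\qquad K^f\subset K_E^f,\qquad (K^f)^{f'}\subset K^{f+f'},
\end{equation}
where also $\|f'\|_\infty\le\eta$. Since $G'$ and $H'$ equal $1+O(\eta)$ on the relevant interval, a constant $y$ with $|y|\le\eta$ satisfies
\begin{equation}\label{eq:const}
V(K^{f+y})=V(K^f)+y+O(\eta|y|).
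\end{equation}

\section{Geometric inequalities}\label{sec:geo}

We first describe the effect of changing the centre. For $z\in\R^d$, let $e_z\in\BS^d$ be the direction of $\sfp+z\sin\alpha\cos\alpha$. Let $\varrho_z$ be the rotation in the plane spanned by $\sfp$ and $z$ which maps $e_z$ to $\sfp$. Then $\varrho_z^{-1}=\varrho_{-z}$.

\begin{lemma}\label{lem:centre}
Let $\eta$ be small and $K\in\cK(\eta)$.
\begin{itemize}
\item[(a)] If $|z|\le\eta$, then $\|\phi_{\varrho_zK}-\phi_K+\langle z,\cdot\rangle\|_\infty\le C\sqrt\eta\,|z|$.
\item[(b)] $\fc(K)=e_z$ for some $z$ with $|z|\le C\|\phi_K\|_2$.
\item[(c)] $\big|\hD(K)-\|\Pi\phi_K\|_2\big|\le C\sqrt\eta\,\|\phi_K\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $y\in\R^d$ as $y'+y''$, with $y'$ parallel and $y''$ orthogonal to $z$. In normalized coordinates $\varrho_z$ acts by
\[
y\mapsto\frac{y'-z\cos^2\alpha+(1+|z|^2\sin^2\alpha\cos^2\alpha)^{1/2}y''}{1+\langle z,y\rangle\sin^2\alpha}
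=y-z\cos^2\alpha-\langle z,y\rangle y\sin^2\alpha+O(|z|^2)
\]
for $|y|\le2$. The boundary point $e^{\phi_K(x)}x$ is mapped to a boundary point with direction $x+O(|z|)$ and logarithmic norm $\phi_K(x)-\langle z,x\rangle+O(\eta|z|)$. Now (a) follows from \eqref{eq:lip}.

The vector $\mathbf b(K)=\frac d{d+1}\int e^{(d+1)\phi_K(x)}x\dint x$ is a positive multiple of the centroid of $\widehat K$, and $|\mathbf b(K)|\le C\|\phi_K\|_2$. By (a), applied with $C\eta$ in place of $\eta$,
\[
\mathbf b(\varrho_zK)=\mathbf b(K)-z+O(\sqrt\eta\,|z|)\qquad\text{for }|z|\le2|\mathbf b(K)|.
\]
Hence $z\mapsto z+\mathbf b(\varrho_zK)$ maps this ball continuously into itself. Brouwer's theorem yields $z$ with $\mathbf b(\varrho_zK)=0$, which proves (b).

For this $z$ put $\phi'=\phi_{\varrho_zK}$. Then $\|\phi'\|_2\le C\|\phi_K\|_2$ and $G(\phi')=\phi'+O(\eta|\phi'|)$. Since $\mathbf b(\varrho_zK)=0$, the component of degree one of $\phi'$ has norm $O(\eta\|\phi'\|_2)$. By \eqref{eq:V}, $\hD(K)=\|\Pi\phi'\|_2+O(\eta\|\phi_K\|_2)$, and (c) follows from (a).
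\end{proof}

It is convenient to use a deviation functional which also detects excess volume. If some rotated copy $K'$ of $K$ satisfies $\fc(K')=\sfp$ and $K'\in\cK(1/2)$, put $\vartheta(K)=\|\phi_{K'}\|_2$. Otherwise put $\vartheta(K)=\infty$. Then $\vartheta$ is rotation invariant. By \eqref{eq:lip} and \eqref{eq:V}, if $\vartheta(K)<\infty$, then
\begin{equation}\label{eq:theta}
\Big|\big(\hD(K)^2+V(K')^2\big)^{1/2}-\vartheta(K)\Big|\le C\vartheta(K)^{1+4/(d+3)} .
\end{equation}

\begin{lemma}\label{lem:qual}
For $r>0$ there is $c_r>0$, depending only on $d$ and $r$, such that $\sigma_d(K)\ge a$ and $\vartheta(K)>r$ imply $\Phi(K)\ge\Phi(\Ca)+c_r\nu_a$.
\end{lemma}

\begin{proof}
For $K=\BS^d$, note that $1-\Phi(\Ca)=2\sdn(\Ca^*)\ge c\nu_a$. It remains to consider a sequence of pairs $(K,a)$ with $\sigma_d(K)\ge a$, $\Phi(K)\le\Phi(\Ca)+o(\nu_a)$ and $\alpha\to\alpha_0\in[0,\pi/2]$. We claim that, along a subsequence, $K$ lies between two concentric caps with radii $\alpha^\pm$ satisfying $\tan\alpha^\pm/\tan\alpha\to1$. By Lemma \ref{lem:centre} this gives $\vartheta(K)\to0$, which proves the lemma.

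If $0<\alpha_0<\pi/2$, a subsequence converges in the Hausdorff metric. The limit is a cap of radius $\alpha_0$, by the spherical Urysohn inequality and its equality case. The claim follows.

If $\alpha_0=0$, we use only that $\sigma_d(K)\ge(1-o(1))a$ and $\Phi(K)\le(1+o(1))\Phi(\Ca)$. Then $\diam K=O(\alpha)$. After rotating so that $\sfp\in K$, the sets $\widehat K$ are uniformly bounded, and a subsequence converges. The limit has at least the volume and at most the mean width of the unit ball. By the Euclidean Urysohn inequality it is a ball of radius one, and the claim follows.

If $\alpha_0=\pi/2$, then $\Phi(K^*)\le\Phi(\Ca^*)$. Since $\nu_a\asymp\sigma_d(\Ca^*)$, also $\sigma_d(K^*)\ge(1-o(1))\sigma_d(\Ca^*)$. We apply the previous case to $K^*$ and take polars.
\end{proof}

\section{Approximation results}\label{sec:approx}

In this section $\eta$ is small, $K\in\cK(\eta)$, $\phi=\phi_K$ and $u=u_K$. We measure the roughness of $K$ by two nonnegative continuous functions,
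\[
g_K=\phi^+-\phi,\quad\text{where }\ \phi^+(v)=\max_{x\in S}\big(\phi(x)-2|x-v|^2\big),
\]
and
\[
\Lambda_K(x)=\max_{y\in S}\Big(|\phi(y)-\phi(x)|-\tfrac14|x-y|^2\Big).
\]
Both should be thought of as substitutes for $|\nabla\phi|^2$. Note that $|\phi^+|\le\eta$ and $\Lambda_K\le2\eta$.

\begin{lemma}\label{lem:max}
{\rm(a)} If $|v-v'|\le1/2$, then $u(v')\ge\phi^+(v)-2|v-v'|^2$.

{\rm(b)} $\|\Lambda_K\|_2\le C\|g_K\|_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:min},
\begin{equation}\label{eq:ulow}
u(v')\ge\phi(x)-|x-v'|^2\qquad\text{if }|x-v'|\le1 .
\end{equation}
The maximizer $x$ in the definition of $\phi^+(v)$ satisfies $|x-v|\le\sqrt\eta$. So (a) follows from $|x-v'|^2\le2|x-v|^2+2|v-v'|^2$.

For (b), write $g=g_K$ and note that $\phi(y')\le\phi(y)+g(y)+2|y-y'|^2$ for all $y,y'$. Let $x\ne y$ have geodesic distance $r\le\frac\pi2|x-y|$, and put $k=360$. Choose equally spaced points $z_0=x,\dots,z_k=y$ on a shortest geodesic. Let $x_0=x$, $x_k=y$ and $x_j\in B_s(z_j,r/k)$ for $0<j<k$. Then
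\[
2\sum_{j<k}|x_j-x_{j+1}|^2\le18r^2/k\le|x-y|^2/8 .
\]
We sum along this chain, in the second case using \eqref{eq:ulow} for the last step, and obtain
\[
\max\{\phi(y)-\phi(x),\ \phi(x)-u(y)\}\le\sum_{j<k}g(x_j)+|x-y|^2/8 .
\]
Average over $x_j\in B_s(z_j,r/k)\subset B_s(x,r)$. As $g\le Mg$, the sum can be replaced by $C\,Mg(x)$. Finally, let $v$ be a minimizer in \eqref{eq:min} at the point $y$. Then
\[
\phi(y)\ge u(v)+\tfrac12|y-v|^2\ge\phi(x)-C\,Mg(x)-\tfrac18|x-v|^2+\tfrac12|y-v|^2\ge\phi(x)-C\,Mg(x)-\tfrac14|x-y|^2 .
\]
Hence $\Lambda_K\le C\,Mg$, and the maximal theorem gives (b).
\end{proof}

A smooth shift changes $\phi$ approximately by $f$.

\begin{lemma}\label{lem:disp}
Let $E$ represent $K$, let $\|f\|_{C^2}\le\eta$, and put $\phi'=\phi_{K_E^f}$ and $N=\Lambda_K+|\nabla f|^2+\eta|f|$. Every minimizer $(v,t)$ in the definition of $\phi'(x)$ satisfies $|x-v|^2\le CN(x)$, and
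\[
|\phi'-\phi-f|\le C\min\big\{N,\ \|\nabla f\|_\infty\sqrt N+\eta|f|\big\}.
\]
\end{lemma}

\begin{proof}
Let $(v_0,t_0)$ be a minimizer for $\phi(x)$. We have $|t|,|t_0|\le5\eta$. Therefore
\[
|t^f-t-f(x)|\le e(v):=2|f(v)-f(x)|+C\eta|f(x)|,
\]
and likewise for $(v_0,t_0)$. By Taylor's formula,
\[
e(v)\le\tfrac18|x-v|^2+C\big(|\nabla f(x)|^2+\eta|f(x)|\big).
\]
Minimality gives
\begin{equation}\label{eq:sand}
t+\psi(x,v)-e(v)\le\phi'(x)-f(x)\le\phi(x)+e(v_0).
\end{equation}
Every $(v',t')\in E$ satisfies $t'\ge\phi(v')$, and so
\[
t'+\psi(x,v')\ge\phi(x)-\Lambda_K(x)+\tfrac14|x-v'|^2 .
\]
For $(v_0,t_0)$ this shows that $|x-v_0|^2\le4\Lambda_K(x)$. For $(v,t)$, together with \eqref{eq:sand}, it shows that $|x-v|^2\le CN(x)$. Since $t+\psi(x,v)\ge\phi(x)$, \eqref{eq:sand} also gives $|\phi'(x)-\phi(x)-f(x)|\le\max\{e(v),e(v_0)\}$. Both bounds follow.
\end{proof}

We now expand the volume to second order. It is essential that only $L^2$-norms enter the error term.

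\begin{lemma}\label{lem:exp}
Let $r>0$ and $\eta\le\theta\le1$. Suppose that $\|\phi\|_2\le r$ and $\|\Lambda_K\|_2\le\theta r$. Let $f=\Pi f$ be smooth with $\|f\|_{C^2}\le\eta$. Suppose that there is a function $A$ with $\|A\|_2\le r$ and
\begin{equation}\label{eq:A}
|\cL f(y)|\le A(x)+d\,|x-y|^2\qquad\text{for all }x,y\in S.
\end{equation}
Then
\[
V(K^f)=V(K)-(\cL f,\phi)-\tfrac12(\cL f,f)+O(\theta r^2).
\]
\end{lemma}

\begin{proof}
We have $\|\cL f\|_2\le r$, hence $\|f\|_{H^2}\le Cr$ for the Sobolev norm. Thus the function $N$ of Lemma \ref{lem:disp} satisfies $\|N\|_2\le C\theta r$ and $N\le C\eta$.

We first estimate the remainder $R(x,v)=f(v)-f(x)-\langle\nabla f(x),v\rangle$ for $\rho=|x-v|\le1/4$. Let $F(y)=|y|f(y/|y|)$. The Euclidean Laplacian of $F$ is $-|y|^{-1}\cL f(y/|y|)$, and with Euclidean derivatives $DF$, $D^2F$ we have
\[
F(v)-F(x)-\langle DF(x),v-x\rangle=R(x,v)+\tfrac12f(x)\rho^2 .
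\]
On the Euclidean ball $B$ with centre $x$ and radius $2\rho$, write $F=F_1+F_2$, where $F_1$ is the Newtonian potential of the Laplacian of $F$ restricted to $B$. Then $F_2$ is harmonic in $B$, and $|DF_1|\le C\rho(A(x)+\rho^2)$ on $B$ by \eqref{eq:A}. Let $p$ be the mean of $DF$ over $B$. On the concentric ball of radius $\rho$, the mean value property bounds $|DF_2-p|$ by $C$ times its mean over $B$. By Poincar\'e's inequality, the mean of $|DF-p|$ over $B$ is at most $C\rho$ times the mean of $|D^2F|$. By homogeneity, the latter is at most $C\,M|D^2F|(x)$, where $D^2F$ is restricted to $S$. Hence
\begin{equation}\label{eq:R}
|R(x,v)|\le C\rho^2\big(A_1(x)+\rho^2\big),\qquad A_1=A+|f|+M|D^2F|,\qquad\|A_1\|_2\le Cr .
\end{equation}

For $s\in[0,1]$ put $\phi_s=\phi_{K^{sf}}$. The map $(s,x)\mapsto\phi_s(x)$ is Lipschitz. Consider a point of differentiability and a minimizer $v$ for $\phi_s(x)$. Lemma \ref{lem:disp} gives $\psi(x,v)\le|x-v|^2\le CN(x)$, $f(v)=f(x)+O(N(x))$ and $\phi_s=\phi+sf+O(N)$. Differentiating the minimum with respect to $s$, we get
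\[
\partial_sG(\phi_s(x))=\frac{G'(\phi_s(x))}{H'(\phi_s(x)-\psi(x,v))}\,f(v)=\big(1+n\phi_s(x)+O(\phi_s(x)^2+N(x))\big)f(v).
\]
By \eqref{eq:grad}, $\langle\nabla f(x),v\rangle=-\langle\nabla f(x),\nabla\phi_s(x)\rangle+O(N(x)|\nabla f(x)|)$. Together with \eqref{eq:R} this yields
\[
\partial_sG(\phi_s)=f-\langle\nabla f,\nabla\phi_s\rangle+n\phi_sf+O\big(\eta\phi_s^2+N(A_1+|\nabla f|+|\phi_s|+N)\big).
\]
Integrate over $S$ and use $\int f=0$ and the Cauchy--Schwarz inequality. For almost every $s$,
\[
\partial_sV(K^{sf})=-(\cL f,\phi_s)+O(\theta r^2)=-(\cL f,\phi+sf)+O(\theta r^2).
\]
Integration over $s$ completes the proof.
\end{proof}

For a less regular shift, the first order term can be removed by using both signs. For a Lipschitz function $\xi$ on $S$, put
\[
\ell_\xi(v)=\|\xi\|_\infty+\sup_{v'\ne v}\frac{|\xi(v')-\xi(v)|}{|v'-v|}.
\]

\begin{lemma}\label{lem:sym}
There are a measurable map $x\mapsto v_x$ of $S$ and a function $\Gamma_K(x,t)\ge0$, increasing in $t\ge0$, with $\int\Gamma_K(x,t)\dint x\le Ct^2$, such that every Lipschitz function $\xi$ with $\|\xi\|_\infty\le\eta$ satisfies
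\[
V(K^\xi)+V(K^{-\xi})\ge2V(K)-\int\Gamma_K(x,\ell_\xi(v_x))\dint x .
\]
\end{lemma}

\begin{proof}
Let $y_v=e^{-u(v)}v$ and $h(x)=\max_v\langle x,y_v\rangle$ for $x\in\R^d$. Then $h$ is convex, positively homogeneous and $C$-Lipschitz, and $h=e^{-\phi}$ on $S$. Let $v_x$ be a measurable choice of a maximizer. With an orthonormal basis $(e_i)$ of $\R^d$, define
\[
\Gamma(x,t)=\sum_{i=1}^d\big(h(x+te_i)+h(x-te_i)-2h(x)\big).
\]
This is nonnegative and increasing in $t$. By homogeneity, $\Gamma(x,t)\le\Gamma(\rho x,2t)$ for $\rho\in[1,2]$. Hence
\[
\int_S\Gamma(x,t)\dint x\le C\int_{\R^d}\Gamma(y,2t)e^{-|y|^2}\dint y\le Ct^2,
\]
because the convolution of a Lipschitz function with a Gaussian has bounded second derivatives.

Fix $x\in S$ and write $v_0=v_x$, $\ell=\ell_\xi(v_0)$ and $h^\pm=\exp(-\phi_{K^{\pm\xi}}(x))$. The shift by $\pm\xi$ replaces $y_v$ by $y_v\mp p_v+O(\ell^2)$, where $p_v=\xi(v)y_v/H'(u(v))$. Since $v$ and $u(v)$ are Lipschitz functions of $y_v$, we have $|p_v-p_{v_0}|\le C'\ell|y_v-y_{v_0}|$ with $C'=C'(d)$. For $t=C'\sqrt d\,\ell$ it follows that
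\begin{align*}
h^\pm\pm\langle x,p_{v_0}\rangle-C\ell^2&\le\max_v\big(\langle x,y_v\rangle+C'\ell|y_v-y_{v_0}|\big)\\
&\le\max_{e\in\{\pm e_1,\dots,\pm e_d\}}\big(h(x+te)-t\langle e,y_{v_0}\rangle\big)\le h(x)+\Gamma(x,t).
\end{align*}
The last step holds since each of the $2d$ numbers in the maximum is at least $h(x)$, and their excesses over $h(x)$ add up to $\Gamma(x,t)$. Thus $h^++h^--2h(x)\le2\Gamma(x,t)+C\ell^2$. Also $|h^\pm-h(x)|\le C\ell$. The function $G(-\ln(\cdot))$ is decreasing and has bounded first and second derivatives near $1$. Taylor's formula gives
\[
G(\phi_{K^\xi}(x))+G(\phi_{K^{-\xi}}(x))\ge2G(\phi(x))-C\big(\Gamma(x,C'\sqrt d\,\ell)+\ell^2\big),
\]
and it remains to integrate.
\end{proof}

\section{Probabilistic inequalities}\label{sec:prob}

\subsection{Localization, centring and shifting}

\begin{lemma}\label{lem:loc}
For $r>0$ there are $c_r',C_r>0$, depending only on $d$ and $r$, such that
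\[
\BP_a(\vartheta(Z_0)>r)\le C_r\exp(-c_r'\lambda).
\]
\end{lemma}

\begin{proof}
We may assume that $\lambda\ge1$ and, in Lemma \ref{lem:qual}, that $c_r\le1$. It suffices to bound the conditional probability of
\[
\cA=\{\sigma_d(Z_0)\ge a,\ \Phi(Z_0)\ge\Phi(\Ca)+c_r\nu_a\}.
\]
Choose $R=R(d)\ge1$ such that $R\alpha/\pi\ge\Phi(\Ca)+\nu_a$ for all $\alpha$.

Suppose first that $\alpha\le1/R$, so that $\nu_a\asymp\alpha$. Put $K=Z_0\cap B_s(\sfp,R\alpha)$. Either $K=Z_0$ or $K$ contains a segment of length $R\alpha$. So $\Phi(K)\ge\Phi(\Ca)+c_r\nu_a$ on $\cA$. The process contains no hypersphere with direction $v$ and distance from $\sfp$ less than $\beta_K(v)=\arctan(e^{u_K(v)}\tan\alpha)$. The functions $\beta_K/\alpha$ are bounded by $C$ and $C$-Lipschitz. Hence there is a family of at most $C_r$ functions which contains, for each $K$, a minorant of $\beta_K$ within uniform distance $cc_r\alpha$. Consequently, on $\cA$ the process avoids one of $C_r$ fixed sets, each of invariant measure at least $\Phi(\Ca)+c_r\nu_a/2$. The assertion follows since
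\[
\BP(\sigma_d(Z_0)\ge a)\ge\BP(B_s(\sfp,\alpha)\subset Z_0)=e^{-\gamma_s\Phi(\Ca)} .
\]

Now let $\alpha>1/R$ and $\beta=\pi/2-\alpha$, so that $\nu_a\asymp\beta^d$. Orient the normals of the hyperspheres away from $\sfp$. They form a Poisson process $X'$ with intensity measure $2\gamma_s\sdn$ on the open hemisphere centred at $-\sfp$, and $L=Z_0^*$ is its spherical convex hull (possibly empty). On $\cA$ we have $\Phi(L)\le\Phi(\Ca^*)\le C\beta$, hence $\diam L\le C\beta$, and
\[
2\sdn(L)\le1-\Phi(\Ca)-c_r\nu_a .
\]
For $\delta\in(0,1)$, partition $\BS^d$ into sets of diameter at most $\delta\beta$ and measure at least $c(\delta\beta)^d$. Let $U$ be the union of those sets which meet $L$. Then $\sigma_d(U)\le\sigma_d(L)+C\delta\beta^d$. Indeed, the intersection of $\pos L$ with the unit ball lies in a box with one side $2$ and $d$ sides $C\beta$, and we can apply Steiner's formula and the monotonicity of intrinsic volumes. For $\delta=cc_r$ there are at most $C_r\beta^{-d}$ possible sets $U$. Each of them satisfies $\BP(X'\subset U)\le\exp(-\gamma_s\Phi(\Ca)-c_r\lambda/2)$. Hence
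\[
\BP(\cA)\le C_r\beta^{-d}\exp(-\gamma_s\Phi(\Ca)-c_r\lambda/2).
\]
On the other hand, the open hemisphere contains at least $c\beta^{-d}$ disjoint caps $B$ of radius $\beta$. The events $\{\emptyset\ne X'\subset B\}$ are disjoint, and each implies $\sigma_d(Z_0)\ge a$. Each has probability
\[
e^{-\gamma_s\Phi(\Ca)}\big(1-e^{-2\gamma_s\sdn(B)}\big)\ge c\,e^{-\gamma_s\Phi(\Ca)},
\]
because $\lambda\ge1$. The factors $\beta^{-d}$ cancel, and the assertion follows.
\end{proof}

From now on we put
\[
q=\cos^d\alpha\;\BP(\sigma_d(Z_0)\ge a).
\]
This number will cancel in the end, so we never have to estimate it.

\begin{lemma}\label{lem:mt}
Let $r>0$ be small and let $\cB$ be a rotation invariant Borel set of bodies of volume at least $a$. Then
\begin{equation}\label{eq:mt1}
\BP(Z_0\in\cB\cap\cN(r))\le Cqr^d\,\BP_a(Z_0\in\cB).
\end{equation}
If $\vartheta\le2r$ on $\cB$, then
\begin{equation}\label{eq:mt2}
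\BP(Z_0\in\cB\cap\cN(4r))\ge cqr^d\,\BP_a(Z_0\in\cB).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:lip} and Lemma \ref{lem:centre}, $\vartheta$ is finite on $\cN(r)$. So we may assume that $\vartheta$ is finite on $\cB$. For $\rho\le1/2$ let $\beta_\rho=\arctan(\rho\sin\alpha\cos\alpha)$. Each $K\in\cB$ contains $B_s(\fc(K),\beta_\rho)$ and has $\sigma_d(K)\asymp\sin^d\alpha$. By isotropy we may replace $\sfp$ by an independent uniform point. Summing over the cells $K$ of the tessellation, we get
\begin{align*}
\BP(Z_0\in\cB)&=\BE\sum_K\I_\cB(K)\,\sdn(K),\\
\BP\big(Z_0\in\cB,\ \fc(Z_0)\in B_s(\sfp,\beta_\rho)\big)&=\BE\sum_K\I_\cB(K)\,\sdn(B_s(\sfp,\beta_\rho)).
\end{align*}
The second quantity is therefore of order $\rho^d\cos^d\alpha$ times the first. By Lemma \ref{lem:centre}(b), $K\in\cN(r)$ implies $\fc(K)\in B_s(\sfp,\beta_{Cr})$, which gives \eqref{eq:mt1}. By Lemma \ref{lem:centre}(a), $\vartheta(K)\le2r$ and $\fc(K)\in B_s(\sfp,\beta_r)$ imply $K\in\cN(4r)$, which gives \eqref{eq:mt2}.
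\end{proof}

Let $\eta$ be small. If $Z_0\in\cK(\eta)$, then $\Xi$ has no points below $W$, and the points above $W$ do not affect $Z_0$. So $E=\Xi\cap W$ represents $Z_0$, and we write $Z_0^{[f]}=(Z_0)_E^f$.

\begin{lemma}\label{lem:shift}
If $\eta$ is small, $\|f\|_\infty\le\eta$ and $\cB$ is a Borel set of bodies, then
\begin{equation}\label{eq:shift}
\BP\big(Z_0\in\cK(\eta),\ Z_0^{[f]}\in\cB\big)\le e^{\lambda\int f}\,\BP(Z_0\in\cB).
\end{equation}
If $r$ and $\|f\|_\infty$ are small, then
\begin{equation}\label{eq:key}
\BP\big(Z_0\in\cN(r),\ V(Z_0^f)\ge0\big)\le Cq\,(r+\|f\|_\infty)^d\,e^{\lambda\int f}.
\end{equation}
\end{lemma}

\begin{proof}
Put $W_f=\{(v,t):|H(t)-f(v)|\le t_*/4\}$ and $L_f=\{(v,t):H(t)<f(v)-t_*/4\}$. In the coordinates $(v,H(t))$ the process $\Xi$ has constant intensity $\lambda$. Hence $(v,t)\mapsto(v,t^f)$ maps $\Xi\cap W$ to a copy of $\Xi\cap W_f$, and
\[
\BP(\Xi\cap L_0=\emptyset)=e^{\lambda\int f}\,\BP(\Xi\cap L_f=\emptyset).
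\]
Let $Z'$ be the cell containing $\sfp$ which is determined by $\Xi\cap W_f$ alone. On the event in \eqref{eq:shift} we have $\Xi\cap L_0=\emptyset$ and $Z_0^{[f]}\in\cK(3\eta)$. By independence, its probability is at most
\[
\BP(\Xi\cap L_0=\emptyset)\,\BP(Z'\in\cB\cap\cK(3\eta))=e^{\lambda\int f}\,\BP\big(\Xi\cap L_f=\emptyset,\ Z'\in\cB\cap\cK(3\eta)\big).
\]
On the last event $Z_0=Z'$, since points above $W_f$ have $t>3\eta$. This proves \eqref{eq:shift}.

On the event in \eqref{eq:key}, \eqref{eq:incl} shows that $Z_0^{[f]}$ lies in $\cN(r+2\|f\|_\infty)$ and has volume at least $a$. Now apply \eqref{eq:shift} and \eqref{eq:mt1}.
\end{proof}

\subsection{Rough cells}
To avoid a hierarchy of constants, we argue along sequences. A sequence of triples $(a,\gamma_s,\eps)$ is \emph{admissible} if
\[
\eps\to0\qquad\text{and}\qquad Q:=\lambda\eps^2/m(\eps)\to\infty .
\]
No condition is imposed on $a$. Statements are meant to hold eventually along the sequence, and $o(\cdot)$ is uniform in all other variables. We fix
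\[
\eta=\eps^{1/(d+3)},\qquad \theta=1/\ln\min\{Q,1/\eps\}.
\]
Then $\theta\to0$, and for each fixed $j$,
\begin{equation}\label{eq:adm}
\theta^jQ\to\infty,\qquad\eta=o(\theta^j),\qquad\lambda\eps^2\ge Q,\qquad\lambda\eps^{(d+1)/2}\ge Q .
\end{equation}
We also note that $m$ is nonincreasing and that $m(s\eps)\le s^{-d}m(\eps)$ for $s\in(0,1]$. By \eqref{eq:lip}, bodies in $\cN(C\eps)$ satisfy $\|\phi_K\|_\infty+\Lip\phi_K=O(\eta^2)$. Define
\[
\cT=\{K\in\cN(4\eps):V(K)\ge0,\ \|g_K\|_2\le\theta\eps\}.
\]
By Lemma \ref{lem:max}, $\|\Lambda_K\|_2\le C\theta\eps$ for $K\in\cT$.

\begin{proposition}\label{prop:rough}
Along an admissible sequence,
\[
\BP\big(Z_0\in\cN(4\eps)\setminus\cT,\ V(Z_0)\ge0\big)\le q\,\eps^d\exp(-\lambda\eps^2/\theta).
\]
\end{proposition}

\begin{proof}
Let $K\in\cN(4\eps)$ satisfy $V(K)\ge0$ and $\|g\|_2>\theta\eps$, where $g=g_K=\phi^+-\phi$.

\emph{Step 1: choice of a level.} Put $U=\max\{|\phi|,|\phi^+|\}$, so that $\|U\|_2\le5\|g\|_2/\theta$. For $k>0$ define
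\[
J_k^+=\int\big((\phi^+-k)_+-(\phi-k)_+\big),\qquad J_k^-=\int\big((-\phi-k)_+-(-\phi^+-k)_+\big),
\]
and also $J_k=J_k^++J_k^-$ and $I_k=\int U\,\I\{U>k/2\}$. Then $0\le J_k\le\int g$, and $J_k=0$ for $k>\eta$. Moreover,
\[
\int_0^\infty J_k\dint k=\frac12\int\big(\phi^+|\phi^+|-\phi|\phi|\big)\ge\frac14\|g\|_2^2,\qquad\int_0^\infty I_k\dint k=2\|U\|_2^2 .
\]
With $k_0=\theta\eps/8$ we obtain
\[
\int_{k_0}^\eta J_k\dint k\ge\frac18\|g\|_2^2,\qquad
\int_{k_0}^\eta\theta^2\Big(I_k+\frac{\eps^2}\eta+\frac{\eps^2k_0}{k^2}\Big)\dint k\le52\|g\|_2^2 .
\]
So there are $k\in[k_0,\eta]$ and a sign such that
\begin{equation}\label{eq:level}
J_k^\pm\ge c\,\theta^2\big(I_k+\eps^2/\eta+\eps^2k_0/k^2\big).
\end{equation}
Choose $\delta\in\{2^{-j}:j\in\N\}$ with $\theta^3k/4<\delta^2\le\theta^3k$. Then $\delta^2>\theta^4\eps/32$, so only $O(\ln(1/\eps))$ values of $\delta$ occur. For each of them fix a Borel partition of $S$ into sets $\Omega$ of diameter at most $\delta$ and measure at least $c\delta^n$. Let $\mathcal F_\delta$ be the class of functions with values in $\delta^2\Z$ that are constant on each $\Omega$.

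\emph{Step 2: a shift which truncates $K$.} We construct $f\in\mathcal F_\delta$ with $\|f\|_\infty\le C\eta$ and
\begin{equation}\label{eq:gain}
V(K^f)-\int f-2\theta^3\|f\|_1\ge J_k^\pm-C\theta^3I_k .
\end{equation}
We use Lemma \ref{lem:max}(a), the relation $\eta=o(\theta^3)$, and the bound $\delta^2\le2\theta^3U$ on $\{U>k/2\}$.

If the sign is $+$, let $-f$ on $\Omega$ be the largest multiple of $\delta^2$ not exceeding $\inf_\Omega(H(u)-H(k))_+$. The shifted value of $u$ is at least $\min\{u,k\}$, so $\phi_{K^f}\ge\min\{\phi,k\}$. Hence
\[
V(K^f)\ge-(1+C\eta)\int(\phi-k)_+,\qquad -f\ge(1-C\eta)(\phi^+-k)_+-3\delta^2\,\I\{\phi^+>k\}.
\]
The left side of \eqref{eq:gain} equals $V(K^f)+(1-2\theta^3)\|f\|_1$, and \eqref{eq:gain} follows.

If the sign is $-$, let $f$ on $\Omega$ be the least multiple of $\delta^2$ not less than $\sup_\Omega(H(-k)-H(u))_+$. Now $\phi_{K^f}\ge\max\{\phi,-k\}$. Hence
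\[
V(K^f)\ge(1-C\eta)\int(-\phi-k)_+,\qquad 0\le f\le(1+C\eta)(-\phi^+-k)_++5\delta^2\,\I\{U>k/2\},
\]
and \eqref{eq:gain} follows again.

Put $y_\delta=\theta^3\eps^2/\eta+\theta^{10}\eps^3/\delta^4$. Since $k_0/k^2\ge c\theta^7\eps/\delta^4$, \eqref{eq:level} shows that the right side of \eqref{eq:gain} is at least $2y_\delta$. In particular $y_\delta\le\eta$. By \eqref{eq:const}, the function
\[
\tilde f=f-\int f-\theta^3\|f\|_1-y_\delta
\]
satisfies $V(K^{\tilde f})\ge0$ and $\|\tilde f\|_\infty\le C\eta$. It depends on $K$ only through $(\delta,f)$.

\emph{Step 3: summation.} By \eqref{eq:key}, the probability in question is at most
\[
Cq\sum_\delta e^{-\lambda y_\delta}\sum_{f\in\mathcal F_\delta}\exp(-\theta^3\lambda\|f\|_1).
\]
The inner sum factorizes over the $O(\delta^{-n})$ sets $\Omega$. As $\sum_{j\in\Z}e^{-s|j|}\le\exp(4/s^2)$ for $s>0$, its logarithm is at most
\[
C\delta^{-n}(\theta^3\lambda\delta^{n+2})^{-2}=\lambda\,\frac{\theta^{10}\eps^3}{\delta^4}\cdot\frac C{\theta^{16}(\lambda\eps\delta^n)^3}.
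\]
By \eqref{eq:adm}, $\lambda\eps\delta^n\ge c\theta^{2n}Q$, so the last fraction tends to zero. The probability is thus at most
\[
Cq\ln(1/\eps)\exp(-\theta^3\lambda\eps^2/\eta).
\]
Since $\lambda\eps^2\ge1$ and $\theta^3/\eta$ grows like a power of $1/\eps$, the assertion follows.
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:shell}
Along an admissible sequence,
\[
\BP_a(\eps\le\vartheta(Z_0)\le2\eps)\le\exp\big(-(1-o(1))\,b_d\lambda\eps^2\big).
\]
\end{proposition}

\begin{proof}
Fix $\kappa\in(0,1)$ and put $y=(1-\kappa)b_d\eps^2$. By \eqref{eq:mt2} it suffices to show that
\begin{equation}\label{eq:goal}
\BP\big(Z_0\in\cN(4\eps),\ V(Z_0)\ge0,\ \eps\le\vartheta(Z_0)\le2\eps\big)\le q\,\eps^d\exp\big(-\lambda y+o(\lambda\eps^2)\big).
\end{equation}
Cells outside $\cT$ are covered by Proposition \ref{prop:rough}. If $V(K)\ge2b_d\eps^2$, then $V(K^{-y})\ge0$ by \eqref{eq:const}, so these cells are covered by \eqref{eq:key}. Let $\cM\subset\cT$ be the set of the remaining bodies. By \eqref{eq:theta} and Lemma \ref{lem:centre}(c),
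\[
\|\Pi\phi_K\|_2\ge(1-o(1))\eps\qquad\text{for }K\in\cM .
\]

Let $P_\tau=\exp(\tau\dv\nabla)$ be the heat semigroup on $S$ at time $\tau=\theta\eps$, and define
\[
T=2b_d\,\cL^{-1}P_\tau\Pi .
\]

\emph{Step 1: a favourable shift for each body.} Let $K\in\cM$, and put $\phi=\phi_K$, $w=P_\tau\Pi\phi$ and $f_K=-T\phi$. Thus $\cL f_K=-2b_dw$. The function $\phi-\Pi\phi$ is affine and has $C^1$-norm $O(\eps)$. The operator $P_\tau$ does not increase Lipschitz constants or suprema. Schauder's estimate therefore gives $\|f_K\|_{C^2}=O(\eta^2)$. For $d=2$, Sobolev's inequality also gives $\|f_K\|_\infty\le C\eps$.

The heat kernel $p_\tau$ satisfies $\int|x'-x''|^2p_\tau(x',x'')\dint x''=2(1-e^{-n\tau})\le2n\tau$. By the definition of $\Lambda_K$,
\[
|P_\tau\phi(x')-\phi(x)|\le\Lambda_K(x)+\tfrac12|x-x'|^2+n\tau\qquad\text{for }x,x'\in S .
\]
This has two consequences. First, $\|w-\Pi\phi\|_2=o(\eps)$. Second, \eqref{eq:A} holds for $f_K$ with $A=C(|\phi|+\Lambda_K+\eps)$. So Lemma \ref{lem:exp} applies with $r=C\eps$. We have $(w,\phi)\ge\|w\|_2^2$, and $\cL\ge2b_d$ on the range of $\Pi$. Hence
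\begin{equation}\label{eq:fK}
V(K^{f_K})\ge2b_d(w,\phi)-2b_d^2(w,\cL^{-1}w)-o(\eps^2)\ge b_d\|w\|_2^2-o(\eps^2)\ge(1-o(1))b_d\eps^2 .
\end{equation}

\emph{Step 2: a Gaussian perturbation.} Let $(Y_j)$ be an orthonormal basis of the range of $\Pi$ consisting of spherical harmonics. Let $\zeta_j$ be independent standard Gaussian variables, independent of $X$, and put
\[
\xi=\frac1{\theta\sqrt\lambda}\sum_j\zeta_j\,TY_j .
\]
This is a smooth isotropic Gaussian field with $\int\xi=0$. There are $O(l^{d-2})$ harmonics of degree $l$, so for each $x$,
\[
\BE|\nabla\xi(x)|^2\le\frac C{\theta^2\lambda}\sum_{l\ge2}l^{d-4}e^{-2\tau l^2}\le\frac{Cm(\tau)}{\theta^2\lambda}\le\frac{C\eps^2}{\theta^{d+2}Q}=o(\theta\eps^2).
\]
Since $d>n$ and $\xi$ has a zero, Morrey's inequality gives $\ell_\xi\le C\,(M|\nabla\xi|^d)^{1/d}$. The law of $\ell_\xi(v)$ does not depend on $v$. By the maximal theorem and the equivalence of Gaussian moments,
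\[
\BE\,\ell_\xi(v)^{2d}=\BE\int\ell_\xi^{2d}\le C\,\BE\int|\nabla\xi|^{2d}\le C\big(\BE|\nabla\xi(x)|^2\big)^d .
\]
Thus $\BE\,\ell_\xi(v)^2=o(\theta\eps^2)$.

We apply Lemma \ref{lem:sym} to $K'=K^{f_K}\in\cK(\eta)$. By isotropy and Fubini's theorem,
\[
\BE\int\Gamma_{K'}(x,\ell_\xi(v_x))\dint x\le C\,\BE\,\ell_\xi(v)^2=o(\theta\eps^2).
\]
So with probability $1-o(1)$ we have $\|\xi\|_\infty\le\eps$ and, by \eqref{eq:incl},
\[
\max_\pm V(K^{f_K\pm\xi})\ge V(K')-\theta\eps^2 .
\]
Let $\rho=C\eps$ if $d=2$ and $\rho=\eta$ if $d\ge3$, and define
\[
B_K=\{f\in C(S):\|f\|_\infty\le\rho,\ V(K^{f-y})\ge0\}.
\]
By \eqref{eq:fK}, \eqref{eq:const} and the symmetry of $\xi$, we get $\BP(f_K+\xi\in B_K)\ge1/3$.

\emph{Step 3: averaging.} The field $f_K+\xi$ arises from $\xi$ by shifting each $\zeta_j$ by $-\theta\sqrt\lambda\,(\phi,Y_j)$. The Cameron--Martin density of this shift has second moment
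\[
\exp(\theta^2\lambda\|\Pi\phi\|_2^2)\le\exp(16\theta^2\lambda\eps^2).
\]
By the Cauchy--Schwarz inequality,
\[
\BP(\xi\in B_K)\ge\tfrac19\exp(-16\theta^2\lambda\eps^2)\qquad\text{for every }K\in\cM .
\]
The field $\xi$ does not depend on $K$. We now condition first on $Z_0$ and then on $\xi$, using \eqref{eq:key} for $f=\xi-y$. This gives
\[
\tfrac19e^{-16\theta^2\lambda\eps^2}\,\BP(Z_0\in\cM)\le\BP(Z_0\in\cM,\ \xi\in B_{Z_0})\le Cq\rho^de^{-\lambda y}.
\]
In every dimension, $(\rho/\eps)^d\le\exp(Cm(\eps))=\exp(o(\lambda\eps^2))$. This proves \eqref{eq:goal}.
\end{proof}

\section{Deviation inequalities and stability results}\label{sec:AB}

\begin{proof}[Proof of Theorem B]
Part (ii) is equivalent to the assertion that
\[
\ln\BP_a(\hD(Z_0)\ge\eps)=-(1+o(1))\,b_d\lambda\eps^2
\]
along every admissible sequence. Part (i) follows from (ii) with $\kappa=1/2$. Indeed, it is trivial if $\lambda\eps^2<C_0m(\eps)$, and the range $\eps>\eps_0$ is covered by monotonicity.

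\emph{Upper bound.} Fix $\kappa\in(0,1)$. By Proposition \ref{prop:shell} there are $\eps_1,Q_1$, depending only on $d$ and $\kappa$, such that
\[
\BP_a(s\le\vartheta(Z_0)\le2s)\le\exp(-(1-\kappa)b_d\lambda s^2)\qquad\text{if }s\le\eps_1\text{ and }\lambda s^2\ge Q_1m(s).
\]
Along an admissible sequence this applies to all $s=2^j\eps\le\eps_1$, $j\ge0$. We sum over $j$ and add the bound of Lemma \ref{lem:loc} for $r=\eps_1$. Since $\kappa$ is arbitrary,
\begin{equation}\label{eq:upper}
\BP_a(\vartheta(Z_0)\ge\eps)\le\exp\big(-(1-o(1))b_d\lambda\eps^2\big).
\end{equation}
By \eqref{eq:theta}, $\hD(Z_0)\ge\eps$ implies $\vartheta(Z_0)\ge(1-\theta)\eps$. The upper bound follows.

\emph{Lower bound.} The sequence $(a,\gamma_s,\theta\eps)$ is also admissible, so $\BP_a(\vartheta(Z_0)\le\theta\eps)\to1$ by \eqref{eq:upper}. Put $\cT_0=\{K\in\cT:\vartheta(K)\le\theta\eps\}$. By \eqref{eq:mt2} with $r=\eps$ and Proposition \ref{prop:rough},
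\[
\BP(Z_0\in\cT_0)\ge cq\eps^d .
\]
For $K\in\cT_0$ we have $\|\Pi\phi_K\|_2=o(\eps)$, by \eqref{eq:theta} and Lemma \ref{lem:centre}(c).

Fix $\kappa\in(0,1)$ and a spherical harmonic $Y$ of degree two with $\|Y\|_2=1$. Put
\[
f_1=(1+\kappa)\eps Y,\qquad y=(1+\kappa)^3b_d\eps^2,\qquad f=f_1+y .
\]
Lemma \ref{lem:exp}, with a constant function $A$, gives $V(K^{f_1})\ge-(1+\kappa)^2b_d\eps^2-o(\eps^2)$ for $K\in\cT_0$. Hence $V(K^f)\ge0$ by \eqref{eq:const}. If $Z_0\in\cT_0$, Lemma \ref{lem:disp} shows that
\[
\|\phi_{Z_0^{[f]}}-\phi_{Z_0}-f\|_2=o(\eps).
\]
Therefore $Z_0^{[f]}\in\cN(7\eps)$. This body has volume at least $a$, and by Lemma \ref{lem:centre}(c) it satisfies $\hD\ge\eps$ and $\vartheta<\infty$. From \eqref{eq:shift} and \eqref{eq:mt1} we conclude that
\begin{equation}\label{eq:lower}
cq\eps^d\le e^{\lambda y}\,Cq\eps^d\,\BP_a\big(\hD(Z_0)\ge\eps,\ \vartheta(Z_0)<\infty\big).
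\end{equation}
As $\lambda\eps^2\to\infty$ and $\kappa$ is arbitrary, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
Fix $K$ and assume that $\sfp$ is an interior point of $K$. The point $\fc(K)$ is the unique minimizer of the strictly geodesically convex function
\[
e\mapsto\int_K\langle e,x\rangle^{-(d+1)}\,\sigma_d(\mathrm dx)
\]
on the interior of $-K^*$; see \cite[Sec.~4.1]{HR}. These functions converge locally uniformly if the bodies converge to $K$. So $\fc$, and hence $\Delta_2$, is continuous at $K$.

With probability $e^{-\gamma_s\Phi(K)}$ no hypersphere meets $K$, and then $K\subset Z_0$. Given this event, $Z_0\to K$ in probability as $\gamma_s\to\infty$. To see this, take a polytope close to $K$ which contains $K$ in its interior; with probability tending to one, the process has a hypersphere near each of its facets. By \cite[Theorem C]{HR}, $\gamma_s^{-1}\ln\BP(\sigma_d(Z_0)\ge a)\to-\Phi(\Ca)$. Thus, for $0<\eps<\hD(K)$,
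\[
\liminf_{\gamma_s\to\infty}\gamma_s^{-1}\ln\BP_a(\hD(Z_0)\ge\eps)\ge-\big(\Phi(K)-\Phi(\Ca)\big).
\]
Comparison with the upper bounds of Theorem B proves both inequalities.

For the last assertion let $Y$ be as above and $\phi=\eps Y+y$, where the constant $y=O(\eps^2)$ is chosen such that $\int G(\phi)=0$. For small $\eps$ this defines a convex body $K$ of volume $a$, with $\hD(K)=\eps+o(\eps)$ and $u_K=\phi+\frac12|\nabla\phi|^2+O(\eps^3)$. Since $G''(0)-H''(0)=n$,
\[
\int H(u_K)=\int\big(H(u_K)-G(\phi)\big)=\tfrac12(\cL\phi,\phi)+O(\eps^3)=b_d\eps^2+O(\eps^3).
\]
It remains to apply \eqref{eq:Phi}.
\end{proof}

\section{Asymptotic order of the deviation}\label{sec:C}

\begin{proof}[Proof of Theorem C]
The upper bound for $\hD(Z_0)$ follows from Theorem B(i), since $\lambda\eps_*^2\asymp m(\eps_*)\ge1$. For the lower bound it suffices to show that
\[
\BP_a(\hD(Z_0)\le s\eps_*)\to0
\]
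along every sequence with $\lambda\to\infty$ and $s\to0$. We may assume that $s\ge1/\ln\lambda$. Put $R=\ln(1/s)$, $J=\lfloor R/3\rfloor$ and $\eps=R\eps_*$. The sequence $(a,\gamma_s,\eps)$ is admissible.

\emph{Step 1: test functions.} Let $x'$ denote the first $n$ coordinates of $x\in S$. Fix a smooth function $\chi\not\equiv0$ with compact support in $\{x\in S:x_d>0\}$. For $k\in\N^n$ let $\tilde w_k=\Pi(\chi\cos\langle k,x'\rangle)$. By the Riemann--Lebesgue lemma, $\|\tilde w_k\|_2\ge c$ for $|k|\ge k_1=k_1(d)$. For these $k$ put $w_k=\tilde w_k/\|\tilde w_k\|_2$. Then $\|w_k\|_{C^i}\le C|k|^i$ for $i=0,1,2$. Bessel's inequality on $[-\pi,\pi]^n$ gives
\begin{equation}\label{eq:bessel}
\sum_k(\phi,w_k)^2\le C\|\Pi\phi\|_2^2\qquad\text{for }\phi\in L^2(S).
\end{equation}
We use only the indices with $k_1\le|k|\le\eps^{-1/2}$. For them,
\[
\Sigma:=\sum_k|k|^{-2}\ge c\,m(\eps)\ge cR^{-d}\lambda\eps_*^2 .
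\]

\emph{Step 2: a single coefficient is rarely small.} For $1\le j\le J$ put $t_{k,j}=4^{-j}/(|k|\sqrt\lambda)$, and let
\[
\cA_k=\{Z_0\in\cT,\ |(\phi_{Z_0},w_k)|\le t_{k,J}/4\}.
\]
Consider the shifts $f^\pm=\pm t_{k,j}w_k+C'16^{-j}/\lambda$. If $C'=C'(d)$ is large enough, then Lemma \ref{lem:sym} and \eqref{eq:const} show that, for each $K\in\cT$, at least one sign gives $V(K^{f^\pm})\ge0$.

Since $|k|/\sqrt\lambda\le\sqrt\eps$, the functions $f=f^\pm$ satisfy
\[
\|f\|_\infty\le Ct_{k,j}\le\eps,\qquad\|\nabla f\|_\infty\le C|k|t_{k,j}\le\eps,\qquad\|f\|_{C^2}\le\eta,\qquad\lambda\int f\le C' .
\]
On $\cT$, the function $N$ of Lemma \ref{lem:disp} has $\|N\|_1=o(\eps)$. That lemma yields
\[
\|\phi_{Z_0^{[f]}}-\phi_{Z_0}-f\|_2\le Ct_{k,j}\big(|k|\,\|N\|_1^{1/2}+\eta\big)=o(t_{k,j}).
\]
So on $\cA_k$ one of the two bodies $Z_0^{[f^\pm]}$ belongs to
\[
\cB_j=\{K\in\cN(6\eps):V(K)\ge0,\ t_{k,j}/2<|(\phi_K,w_k)|<2t_{k,j}\}.
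\]
By \eqref{eq:shift}, $\BP(\cA_k)\le C\,\BP(Z_0\in\cB_j)$ for each $j$. The sets $\cB_j$ are disjoint. Summing over $j$ and using \eqref{eq:mt1}, we get
\[
\BP(\cA_k)\le Cq\eps^d/J .
\]

\emph{Step 3: conclusion.} By Markov's inequality, the event $\sum_k|k|^{-2}\I_{\cA_k}\ge\Sigma/2$ has probability at most $Cq\eps^d/J$. If $Z_0\in\cT$ and this event fails, then \eqref{eq:bessel} and $16^{-J}\ge s$ give
\[
\|\Pi\phi_{Z_0}\|_2^2\ge c\,16^{-J}\Sigma/\lambda\ge c\,sR^{-d}\eps_*^2\ge4s^2\eps_*^2 .
\]
Since $\sqrt\eta\,\eps=o(s\eps_*)$, Lemma \ref{lem:centre}(c) then shows that $\hD(Z_0)>s\eps_*$. Together with Proposition \ref{prop:rough},
\[
\BP\big(Z_0\in\cN(4\eps),\ V(Z_0)\ge0,\ \hD(Z_0)\le s\eps_*\big)=o(q\eps^d).
\]
By \eqref{eq:mt2}, $\BP_a(\hD(Z_0)\le s\eps_*,\ \vartheta(Z_0)\le\eps)\to0$. Finally, $\BP_a(\vartheta(Z_0)>\eps)\to0$ by \eqref{eq:upper}.
\end{proof}

\begin{remark}\label{rem:pref}
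{\rm Suppose that, for one fixed $a$ and some $c'>0$, the bound
\[
\BP_a(\hD(Z_0)\ge\eps)\le\exp\big(m'(\eps)-c'\lambda\eps^2\big)
\]
holds for all $\gamma_s$ and all small $\eps$. Let $C_1$ be the constant of Theorem C for $\kappa=1/2$, and choose $\gamma_s$ such that $\eps_*(\lambda)=C_1\eps$. The probability is then at least $1/2$. Hence
\[
m'(\eps)\ge c'\lambda\eps^2-\ln2\ge cc'\,m(\eps)-\ln2 .
\]
So $m(\eps)$ cannot be replaced by a function of smaller order in Theorem B(i).}
\end{remark}

\section{The typical cell}\label{sec:typ}

Let $Z$ be the typical cell of the tessellation. By \cite[Sec.~9.2]{HR}, $\BE f(Z_0)=\gamma'\,\BE[f(Z)\sdn(Z)]$ for measurable, rotation invariant $f\ge0$, where $\gamma'$ is the mean number of cells.

\begin{proposition}
Theorems B and C remain true if $\BP_a(\hD(Z_0)\in\cdot\,)$ is replaced by $\BP(\hD(Z)\in\cdot\mid\sigma_d(Z)\ge a)$.
\end{proposition}

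\begin{proof}
For a rotation invariant Borel set $\cB$, the relation above gives
\[
\BP(Z\in\cB\mid\sigma_d(Z)\ge a)=\frac{\BE_a[\I_\cB(Z_0)\,a/\sigma_d(Z_0)]}{\BE_a[a/\sigma_d(Z_0)]},
\]
where $\BE_a$ is the expectation under $\BP_a$. The weight $a/\sigma_d(Z_0)$ is at most $1$, and it is at least $c$ if $\vartheta(Z_0)<\infty$. By Lemma \ref{lem:loc}, the denominator is at least $c$ for $\lambda\ge C$. For such $\lambda$,
\[
c\,\BP_a(Z_0\in\cB,\ \vartheta(Z_0)<\infty)\le\BP(Z\in\cB\mid\sigma_d(Z)\ge a)\le C\,\BP_a(Z_0\in\cB).
\]
This transfers all upper bounds for probabilities and, by \eqref{eq:lower}, the lower bound in Theorem B(ii). For $\lambda<C$, Theorem B(i) is trivial after enlarging its constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} L. Ambrosio, F. Stra and D. Trevisan, A PDE approach to a 2-dimensional matching problem, \emph{Probab. Theory Related Fields} 173 (2019), 433--477.

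\bibitem{AC} J.-Y. Audibert and O. Catoni, Robust linear least squares regression, \emph{Ann. Statist.} 39 (2011), 2766--2794.

\bibitem{BCR} G. Bonnet, P. Calka and M. Reitzner, Cells with many facets in a Poisson hyperplane tessellation, \emph{Adv. Math.} 324 (2018), 203--240.

\bibitem{CS} P. Calka and T. Schreiber, Limit theorems for the typical Poisson--Voronoi cell and the Crofton cell with a large inradius, \emph{Ann. Probab.} 33 (2005), 1625--1642.

\bibitem{Fug} B. Fuglede, Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$, \emph{Trans. Amer. Math. Soc.} 314 (1989), 619--638.

\bibitem{GHS} F. Gao, D. Hug and R. Schneider, Intrinsic volumes and polar sets in spherical space, \emph{Math. Notae} 41 (2001/02), 159--176.

\bibitem{GHO} M. Goldman, M. Huesmann and F. Otto, Quantitative linearization results for the Monge--Amp\`ere equation, \emph{Comm. Pure Appl. Math.} 74 (2021), 2483--2560.

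\bibitem{GKT} A. Gusakova, Z. Kabluchko and C. Th\"ale, Poisson hyperplanes in constant curvature spaces, arXiv:2611.37145.

\bibitem{Haj} P. Haj{\l}asz, Sobolev spaces on an arbitrary metric space, \emph{Potential Anal.} 5 (1996), 403--415.

\bibitem{HC} H. J. Hilhorst and P. Calka, Random line tessellations of the plane: statistical properties of many-sided cells, \emph{J. Stat. Phys.} 132 (2008), 627--647.

\bibitem{HJKP} F. den Hollander, S. Jansen, R. Koteck\'y and E. Pulvirenti, The Widom--Rowlinson model: mesoscopic fluctuations for the critical droplet, arXiv:1907.00453.

\bibitem{HR} D. Hug and A. Reichenbacher, Geometric inequalities, stability results and Kendall's problem in spherical space, \emph{Mathematika} (2025), doi:10.1112/mtk.70049; arXiv:1709.06522.

\bibitem{HRS} D. Hug, M. Reitzner and R. Schneider, The limit shape of the zero cell in a stationary Poisson hyperplane tessellation, \emph{Ann. Probab.} 32 (2004), 1140--1167.

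\bibitem{HS07} D. Hug and R. Schneider, Asymptotic shapes of large cells in random tessellations, \emph{Geom. Funct. Anal.} 17 (2007), 156--191.

\bibitem{HS24} D. Hug and R. Schneider, \emph{Poisson Hyperplane Tessellations}, Springer, Cham, 2024.

\bibitem{HT} D. Hug and C. Th\"ale, Lengths and incidences in Poisson hypersphere and spherical splitting tessellations, arXiv:2609.07725.

\bibitem{Kov} I. N. Kovalenko, A proof of a conjecture of David Kendall on the shape of random polygons of large area, \emph{Cybernet. Systems Anal.} 33 (1997), 461--467.

\bibitem{Pf} C.-E. Pfister, On the symmetry of the Gibbs states in two dimensional lattice systems, \emph{Comm. Math. Phys.} 79 (1981), 181--188.

\bibitem{ZZ} R. Zhou and T. Zhou, Stability of Alexandrov--Fenchel type inequalities for nearly spherical sets in space forms, arXiv:2306.02581.

\end{thebibliography}
\end{document}
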